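\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A diffusion limit for the affine-invariant ensemble sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the behaviour of the stretch move of Goodman and Weare, with a fixed stretch parameter, on a Gaussian target of large dimension $d$. We show that an infinite ensemble started around the mode first collapses rapidly to a multiple of its initial covariance, which is generally wrong. It then recovers on the time scale of $d^{3/2}$ sweeps, along an explicit curve of covariances, and the coordinates of a walker converge weakly to inhomogeneous diffusion processes. For a stationary ensemble of $N$ walkers with $N/d\to\infty$, the limit is an Ornstein--Uhlenbeck process with an explicit rate.
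\end{abstract}

\section{Introduction}

Ensemble Monte Carlo methods, in which a population of walkers supplies its own proposals, have become a routine tool for Bayesian computation in the physical sciences. The best known is the stretch move of \cite{GW}, the default algorithm of the package \texttt{emcee} \cite{FM}. Its attraction is affine invariance, which removes the need to tune a proposal covariance.

To update a walker $x\in\mathbb R^d$ for a target density $\pi$, one chooses another walker $x'$ and a number $z\in[1/a,a]$ with density proportional to $z^{-1/2}$. The proposal
\[
y=x'+z(x-x')
\]
is accepted with probability $\min\{1,z^{d-1}\pi(y)/\pi(x)\}$. The usual practice is to take $a=2$ in every dimension and to start the walkers in a ball around the mode.

For single-chain Metropolis algorithms, the effect of dimension is understood through diffusion limits, both in stationarity \cite{RGG} and in the transient phase \cite{CRR,JLM}. Much less is known for the stretch move. The authors of \cite{HGB} found numerically that, for correlated Gaussian targets of dimension beyond about fifty, the sampler appears to have converged while its variance is still far from correct, and that it recovers very slowly. Their explanation is heuristic. Limits of the acceptance rate and of the mean squared jump, in stationarity and with $a-1$ of order $d^{-1/2}$, were computed in \cite{Ch}. As far as we know, no scaling limit of the process itself has been proved. The observations in \cite{HGB} leave three questions. To what does the ensemble collapse? How long does it remain there? By what dynamics does it recover?

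We answer these questions for a target $N(0,\Sigma)$ and an initial law $N(0,\Sigma_0)$, where the eigenvalues of $\Sigma^{-1}\Sigma_0$ stay away from $0$ and $\infty$. After any number of sweeps that tends to infinity but is $o(d^{3/2})$, the covariance of an infinite ensemble is asymptotically
\[
\widetilde\Sigma_0=\frac{d}{\tr(\Sigma^{-1}\Sigma_0)}\,\Sigma_0 .
\]
After $\tau d^{3/2}$ sweeps it is asymptotically a scalar multiple of $(\widetilde\Sigma_0^{-1}+\beta_\tau\Sigma^{-1})^{-1}$, where $\beta_\tau$ solves a scalar differential equation. On this time scale each principal coordinate of a walker converges to a diffusion. The transient results concern the limit in which the number $N$ of walkers tends to infinity first, although the collapse itself is also proved for any $N\to\infty$. In stationarity we need only $N/d\to\infty$.

The difficulty is that acceptance depends on the radius of the walker, which fluctuates much faster than its direction. Out of equilibrium the radius is not approximated by the equilibrium dynamics, and its law depends on the current shape of the ensemble. In the next section we introduce an auxiliary Markov chain for the radius and obtain the estimates that we need. In the final section we average over this chain, by the perturbed test function method of \cite{PSV}, and identify the limit.

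\section{An auxiliary Markov chain for the radius}

Fix $a>1$ and let $\gamma(z)=\kappa z^{-1/2}$ on $[1/a,a]$, where $\kappa^{-1}=2(a^{1/2}-a^{-1/2})$. By affine invariance we may take $\pi=N(0,I_d)$ and the initial law to be $\mu_0=N(0,\operatorname{diag}(v_1,\dots,v_d))$. Write $\bar v=d^{-1}\sum_kv_k$ and $\lambda_k=v_k/\bar v$. We assume that, for a fixed $K>1$,
\begin{equation}\label{ass}
K^{-1}\le v_k\le K\qquad\text{and}\qquad \frac1d\sum_k\delta_{\lambda_k}\Longrightarrow\nu\quad\text{as }d\to\infty .
\end{equation}
The positive constants $c$ and $C$ do not depend on $d$ and may change from line to line.

With $y=x'+z(x-x')$, put
\[
W=(d-1)\log z+\tfrac12(|x|^2-|y|^2),\qquad \alpha=\min\{1,e^W\},
\]
and write $\Delta F=F(y)-F(x)$. For each $x'$, the operator $L_{x'}F(x)=\int\Delta F\,\alpha\gamma\,dz$ is reversible with respect to $\pi$ \cite{GW}. In the ensemble of size $N$, the walkers start independently with law $\mu_0$. Each is updated at rate one, with a partner chosen uniformly from the others, so that one unit of time is one sweep.

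A walker of the \emph{infinite ensemble} is the process $X(t)$ with generator $L=\int L_{x'}\,\mu_t(dx')$, where $\mu_t$ is the law of $X(t)$. It is constructed by tracing partners backwards in time. This gives a Yule tree with independent initial vectors at its leaves; cf.\ \cite{GM}. The same exploration applies to the finite ensemble until some walker is met twice. The size of the tree at depth $t$ has second moment at most $2e^{2t}$. Hence the two paths on $[0,t]$ can be coupled so that
\begin{equation}\label{couple}
\mathrm P(\text{the paths differ})\le e^{2t}/(N-1).
\end{equation}

The construction shows that $\mu_t$ is invariant under a change of sign of any one coordinate. We write $X'$ for an independent copy of $X=X(t)$, and $\E'$ for expectation over $X'$ alone. Define
\[
r=|x|^2/d,\qquad u=\sqrt d\,(r-1),\qquad \theta=x/\sqrt r,\qquad U=d\psi(r),
\]
where $\psi(r)=r-1-\log r$, and use primes for the corresponding functions of $x'$. Define also
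\[
g=\frac{\langle\theta,\theta'\rangle}{\sqrt d},\qquad Q=\frac1d\sum_k\theta_k^2\theta_k'^2,\qquad s=\sqrt d\,(z-1),\qquad \eta=\frac{z-1}{z}\sqrt{\frac{r'}r},
\]
and $D=1-2\eta g/\sqrt d+\eta^2$. Then $\sqrt d\,LF=\E'\int\Delta F\,\alpha\gamma\,ds$, and direct calculation gives
\begin{align}
&\theta(y)=D^{-1/2}(\theta-\eta\theta'),\qquad r(y)=z^2rD,\label{theta}\\
&W=-su+sz\sqrt{rr'}\,g-\tfrac12s^2(r+r')+d(\log z-z+1)-\log z,\label{W}\\
&\Delta U=-2W-2\log z-d\log D.\label{dU}
\end{align}

Given $X$ and the absolute values of the coordinates of $X'$, the variable $g$ is a Rademacher sum with variance $Q$. Moreover, $Q$ is a convex combination of the $\theta_k'^2$. Thus, with $M_n(t)=\max_k\E|\theta_k|^n$, Khintchine's inequality gives
\begin{equation}\label{khin}
\E'|g|^n\le C_n\E'Q^{n/2}\le C_nM_n(t),\qquad n\ge2 .
\end{equation}
The same holds with the roles of $X$ and $X'$ exchanged.

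Our first lemma confines the radii to a compact interval.

\begin{lemma}\label{l1}
There is a constant $R$ such that, for every $n$, every $t\ge0$ and all large $d$,
\begin{multline*}
\E\bigl[(1+\psi(r)+\psi(r'))^n;\ \psi(r)\vee\psi(r')>R\bigr]\\
+\E\int\bigl(1+\psi(r)+\psi(r')+\psi(r(y))\bigr)^n1_{\{\psi(r(y))>R\}}\,\alpha\gamma\,dz\le C_ne^{-d}.
\end{multline*}
\end{lemma}

\begin{proof}
At each time $L$ preserves $\pi$, so the $L^p(\pi)$ norm of $d\mu_t/d\pi$ does not increase. For $p=1+1/(2K)$, it is initially at most $e^{Cd}$. Under the measure $\alpha\gamma\,dz\,\pi(dx)\pi(dx')$, the law of each of $x$, $x'$ and $y$ is dominated by $\pi$; for $y$ this follows from reversibility. Chernoff's bound gives $\pi(\psi(r)>h)\le2e^{-dh/2}$. The result follows from H\"older's inequality on taking $R$ large.
\end{proof}

Call $(x,x',z)$ \emph{regular} if $\psi(r)$, $\psi(r')$ and $\psi(r(y))$ are at most $R$. The functions to which we apply $L$ are bounded by a power of $d(1+\psi(r))$. Hence irregular triples may be removed from integrals against $\alpha$. When $\psi(r)\vee\psi(r')\le R$, they may also be restored. In each case the error is $O(d^{-j})$ in every $L^n$, for every $j$, and we suppress such errors from now on.

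For regular triples, $U\asymp u^2$, $|\eta|\asymp|s|/\sqrt d$ is bounded, and $D\asymp1$. Since $D-1\ge\eta^2/2-2g^2/d$, any smooth function $h$ with $h'<0$ satisfies
\begin{equation}\label{D}
h(D)-h(1)\le\frac{-cs^2+Cg^2}{d},\qquad |h(D)-h(1)|\le\frac{C(s^2+g^2)}d .
\end{equation}

If $u$, $u'$, $g$ and $s$ are held fixed and $d\to\infty$, then $\Delta u\to2s$ and
\[
W\to W_0=s(g-u)-\tfrac32s^2 .
\]
Write $\alpha_0=\min\{1,e^{W_0}\}$. The next lemma applies both before and after this limit.

\begin{lemma}\label{l2}
Suppose that $\psi(r)\vee\psi(r')\le R$. Then, for $j\ge0$,
\begin{equation}\label{upper}
\int|s|^j\alpha^{1/2}\,ds\le C_j(1+|u|+|g|)^{j+1}.
\end{equation}
If the partner is random, with $\E'g^2\le C$, then
\begin{equation}\label{lower}
\E'\int\min\{s^2,1+u^2\}\,\alpha\,ds\ge c(1+|u|)^3.
\end{equation}
If $\ell\ge1$ is an integer and $\E'|g|^{2\ell+1}\le C$, then
\begin{equation}\label{drift}
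\E'\int\Delta(U^\ell)\,\alpha\gamma\,ds\le C_\ell-c_\ell|u|^{2\ell+1}.
\end{equation}
The same statements hold with $\alpha_0$, $\kappa$, $u^2/2$ and $u+2s$ in place of $\alpha$, $\gamma$, $U$ and $u(y)$.
\end{lemma}

\begin{proof}
By \eqref{W}, $W\le C+C|s|(|u|+|g|)-cs^2$, which gives \eqref{upper}. If $su\le0$, then $W\ge|su|-Cs^2-C(1+g^2)$. Hence, for a small $c_1$, we have $\alpha\ge ce^{-Cg^2}$ whenever $su\le0$ and $|s|\le c_1(1+|u|)$. These values of $s$ are admissible, so \eqref{lower} follows.

By \eqref{dU} and \eqref{D}, $\Delta U\le-cs^2+\Xi$, where $\Xi=C(1+g^2+W^-)$ and $W^-=\max\{-W,0\}$. Therefore
\[
\Delta(U^\ell)\le-cU^{\ell-1}\min\{s^2,U\}+C\Xi(U+\Xi)^{\ell-1}.
\]
Since $\alpha\,\Xi^j\le C\alpha^{1/2}(1+g^2)^j$, the last term contributes at most $C(1+|u|)^{2\ell-1}$, by \eqref{upper}. The first contributes at most $C-c|u|^{2\ell+1}$, by \eqref{lower}. This proves \eqref{drift}.

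In the limiting case the proof is the same, because $\Delta(u^2/2)=-2W_0+2sg-s^2$.
\end{proof}

We now define the auxiliary chain. Let $q\in J=[1,K^4]$, let $\xi$ be standard normal, and put $g=\sqrt q\,\xi$ in $W_0$. Set
\begin{align*}
\mathcal A_q\varphi(u)&=\kappa\,\E\int\{\varphi(u+2s)-\varphi(u)\}\,\alpha_0\,ds,\\
A(q,u)&=\kappa\,\E\int s^2e^{W_0}1_{\{W_0<0\}}\,ds,\qquad B(q,u)=\kappa\,\E\int s^2\alpha_0\,ds .
\end{align*}
To compare different variances we use the following bound. If $|F(g)|\le(1+|g|)^j$, $q\in J$ and $Q\ge0$, then
\begin{equation}\label{gauss}
|\E F(\sqrt Q\,\xi)-\E F(\sqrt q\,\xi)|\le C_j|Q-q|(1+Q)^j.
\end{equation}
This is immediate for $Q<1/2$, and otherwise follows by differentiating the Gaussian density.

\begin{lemma}\label{l3}
For $q\in J$, the chain with generator $\mathcal A_q$ has an invariant law $\varpi_q$ whose moments are bounded uniformly in $q$. If $h$ is continuous and $|h|\le1+u^4$, there is a continuous $\varphi$ such that
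\[
\mathcal A_q\varphi=h-\varpi_q(h),\qquad|\varphi|\le C(1+u^4).
\]
The averages $\bar A(q)=\varpi_q(A(q,\cdot))$ and $\bar B(q)=\varpi_q(B(q,\cdot))$ are positive and Lipschitz on $J$, and
\begin{equation}\label{A1}
\bar A(1)=\tfrac12\bar B(1)=\frac{16\kappa}9\sqrt{\frac2{3\pi}} .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{l2}, the total jump rate satisfies $n_q(u)\asymp1+|u|$. Hence, by \eqref{drift}, the jump chain $P_q=I+\mathcal A_q/n_q$ satisfies $P_qV\le(1-c)V+C$ for $V=1+u^{2\ell}$. Its transition density is positive and continuous in all its arguments. It therefore satisfies a minorisation condition on every sublevel set of $V$, uniformly in $q$.

By Harris' theorem \cite{HM}, these two conditions imply that $P_q$ has a unique invariant law $\hat\varpi_q$, and that $|P_q^jh-\hat\varpi_q(h)|\le C(1-c)^jV$ whenever $|h|\le V$. The constants depend only on those in the two conditions. Take $\varpi_q$ proportional to $\hat\varpi_q/n_q$ and
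\[
\varphi=-\sum_{j\ge0}P_q^j\bigl\{(h-\varpi_q(h))/n_q\bigr\}.
\]
This proves the first two assertions.

Since $\varpi_{q'}(\mathcal A_{q'}\varphi)=0$, we have
\[
\varpi_{q'}(h)-\varpi_q(h)=\varpi_{q'}((\mathcal A_q-\mathcal A_{q'})\varphi).
\]
Together with \eqref{upper} and \eqref{gauss}, this gives the Lipschitz property.

Finally, the involution $(u,g,s)\mapsto(u+2s,g-s,-s)$ preserves Lebesgue measure and multiplies $\exp(-u^2/4-g^2/2)$ by $e^{W_0}$. Thus $\varpi_1=N(0,2)$, under which $W_0$ has law $N(-3s^2/2,3s^2)$. It follows that
\[
\bar A(1)=\tfrac12\bar B(1)=\kappa\int s^2\,\mathrm P(\xi>\sqrt3|s|/2)\,ds,
\]
which is \eqref{A1}.
\end{proof}

We next estimate the direction $\theta$. Fix $T>0$, put $K_0=3K^8+1$, and let
\[
\bar t=\sup\{t\le Td^{3/2}: M_4\le K_0\text{ on }[0,t]\}.
\]
The function $M_4$ is continuous and $M_4(0)\le3K^4$. The proof of the Theorem will show that $\bar t=Td^{3/2}$ for large $d$. Constants may now depend on $T$.

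For given $r$ and $r'$, regard $\Phi_d(g)=\int\sqrt d\,\eta\,\alpha\gamma\,ds$ as a function of $g$. By \eqref{W} and \eqref{upper},
\begin{equation}\label{Phi}
0\le\Phi_d'(g)=r'\int s^2e^W1_{\{W<0\}}\gamma\,ds\le C(1+|u|+|g|)^3.
\end{equation}
Changing the sign of $\theta_k'$ replaces $g$ by $\tilde g=g-2\theta_k\theta_k'/\sqrt d$. Consequently,
\begin{equation}\label{flip}
\sqrt d\,\E'[\theta_k'\Phi_d(g)]=\theta_k\,\E'[\theta_k'^2\,\widetilde\Phi],
\end{equation}
where $\widetilde\Phi\ge0$ is the average of $\Phi_d'$ between $g$ and $\tilde g$.

\begin{lemma}\label{l4}
For $0<t\le\bar t$ and all $n,j\ge2$, the following hold uniformly in $k$:
\begin{enumerate}
\item[(i)] $M_n(t)\le C_n$ and $\E|u|^n\le C_n(1+\sqrt d/t)^n$;
\item[(ii)] $d^{3/2}\bigl(|L\theta_k|+\E'\int|\Delta\theta_k|^j\alpha\gamma\,dz\bigr)\le C_j(1+|\theta_k|)^j(1+|u|)^3$;
\item[(iii)] $\E\{\theta_k(t)-\theta_k(t_1)\}^2\le C\{t_1^{-2}+(t-t_1)d^{-3/2}\}$ for $1\le t_1\le t$.
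\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{khin}, $\E'|g|^3\le C$, so \eqref{drift} holds for $\ell=1$. Since $\E U\le Cd$ initially, it follows that
\begin{equation}\label{intu}
\int_0^{\bar t}\E|u|^3\,dt\le Cd^{3/2}.
\end{equation}

Let $n$ be even and write $(\theta_k-\eta\theta_k')^n=\theta_k^n+\delta$. For any $\varepsilon>0$, Young's inequality gives
\[
\delta\le-n\eta\theta_k^{n-1}\theta_k'+\eta^2(\varepsilon\theta_k^n+C_\varepsilon\theta_k'^n),\qquad|\delta|\le\varepsilon\theta_k^n+C_\varepsilon\theta_k'^n .
\]
Apply \eqref{D} to $D^{-n/2}$ and take $\varepsilon$ small. Then, by \eqref{theta},
\[
d\,\Delta(\theta_k^n)\le-nd\,\eta\,\theta_k^{n-1}\theta_k'+(Cg^2-cs^2)\theta_k^n+C(s^2+g^2)\theta_k'^n .
\]
We integrate against $\alpha\gamma\,ds$ and over $X'$. The first term makes a nonpositive contribution, by \eqref{flip}. The second contributes at most $C\theta_k^n$, by \eqref{upper} and \eqref{lower}. Hence
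\[
d^{3/2}L\theta_k^n\le C\theta_k^n+C\,\E'[\theta_k'^n(1+|u|+|g|)^3].
\]
Now $u$ is independent of $X'$, and $\E[|g|^3\mid X']\le C$. Therefore
\[
\frac{d}{dt}\E\theta_k^n\le Cd^{-3/2}(1+\E|u|^3)\,\E\theta_k^n .
\]
With \eqref{intu}, this bounds $M_n$.

By \eqref{khin}, the inequality \eqref{drift} now holds for every $\ell$. Thus $m_\ell=\E U^\ell$ satisfies
\[
\sqrt d\,m_\ell'\le C-c\,m_\ell^{1+1/(2\ell)},
\]
and so $m_\ell\le C(1+\sqrt d/t)^{2\ell}$. This completes the proof of (i).

By \eqref{theta} and \eqref{D},
\[
\Delta\theta_k=-\eta\theta_k'+O\bigl(d^{-1}(s^2+g^2)(|\theta_k|+|\theta_k'|)\bigr).
\]
Since $d^{-1}(s^2+g^2)$ is bounded, (ii) follows from \eqref{upper}, \eqref{Phi}, \eqref{flip} and (i).

Finally, apply Dynkin's formula to $\{\theta_k-\theta_k(t_1)\}^2$. By (i), (ii) and H\"older's inequality, the derivative of its mean is at most $C(d^{-3/2}+t^{-3})$. This gives (iii).
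\end{proof}

Although the radius changes by order one in the first few sweeps, the law of the direction is asymptotically unaffected.

\begin{lemma}\label{l5}
Let $t_d\le\bar t$ and $t_d=o(d^{3/2})$. Uniformly in $k\ne l$, the pair $(\theta_k(t_d),\theta_l(t_d))$ is asymptotically distributed as two independent centred normal variables with variances $\lambda_k$ and $\lambda_l$.
\end{lemma}

\begin{proof}
We may pass to subsequences along which $\bar v$, $\lambda_k$ and $\lambda_l$ converge and $t_d$ has a limit in $[0,\infty]$.

Suppose first that this limit is finite. Condition on the Yule tree and on the values of $z$ at its nodes, and let $X^{(i)}$ be the vectors at its leaves. We claim that, with probability tending to one, the vector at each node is $\sum_ia_iX^{(i)}$ with nonrandom coefficients of sum one.

Indeed, if this holds for the two inputs to a node, their values of $r$ and $r'$ converge to constants. They involve disjoint sets of leaves, so $\langle x,x'\rangle/d\to0$. Hence
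\[
W/d\to\log z-\tfrac12\{(z^2-1)r+(z-1)^2r'\}.
\]
This limit is nonzero for almost every $z$, so the decision at that node is asymptotically nonrandom. The claim follows by induction. At the root,
\[
\theta_k-\frac{\sum_ia_iX_k^{(i)}}{(\bar v\sum_ia_i^2)^{1/2}}\to0
\]
in probability, and similarly for $l$. This proves the result in the first case.

If $t_d\to\infty$, apply the first case at a fixed time $t_1$, use Lemma \ref{l4}(iii), and let $t_1\to\infty$.
\end{proof}

\section{The main result}

We first describe the limiting variances. For $\beta\ge0$, let
\[
m(\beta)=\int\frac{\lambda}{1+\beta\lambda}\,\nu(d\lambda),\qquad
\Lambda(\beta,\lambda)=\frac{\lambda}{(1+\beta\lambda)m(\beta)},\qquad
q(\beta)=\int\Lambda(\beta,\lambda)^2\,\nu(d\lambda).
\]
For $\lambda\in[K^{-2},K^2]$ we have $K^{-4}\le\Lambda\le K^4$. Also $\int\Lambda\,d\nu=1$, so $q(\beta)\in J$. Define $\beta_\tau$ by
\begin{equation}\label{beta}
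\frac{d\beta_\tau}{d\tau}=\frac{2\bar A(q(\beta_\tau))}{m(\beta_\tau)},\qquad\beta_0=0 .
\end{equation}
The right-hand side is locally Lipschitz and comparable to $1+\beta_\tau$. Thus the solution is unique, exists for all $\tau$, and tends to infinity.

Write $q_\tau=q(\beta_\tau)$ and $\Lambda_\tau(\lambda)=\Lambda(\beta_\tau,\lambda)$. Since $m'=-m^2q$,
\begin{equation}\label{ode}
\partial_\tau\Lambda_\tau=2\bar A(q_\tau)\,\Lambda_\tau\,(q_\tau-\Lambda_\tau),\qquad\Lambda_0(\lambda)=\lambda .
\end{equation}
Moreover, $\Lambda_\tau(\lambda)\to1$ as $\tau\to\infty$.

From now on, $\tau$ corresponds to the time $t=\sqrt d+\tau d^{3/2}$, and we consider only $\sqrt d\le t\le\bar t$. Put
\[
\mathcal L=d^{3/2}L,\qquad \Theta_k=\E\theta_k^2,\qquad w=(1+|u|)^5,\qquad e_q=\{\E'(Q-q)^2\}^{1/2}.
\]
By \eqref{khin}, $e_q$ is bounded by a constant. The symbol $o(1)$ denotes a quantity tending to zero in every $L^n$, uniformly in $t$ and $k$.

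\begin{lemma}\label{l6}
Let $q\in J$.
\begin{enumerate}
\item[(i)] If $\varphi$ is continuous and $|\varphi|\le1+u^4$, then
\[
\sqrt d\,L\varphi(u)=\mathcal A_q\varphi(u)+O(we_q)+o(1),
\]
where the constant in $O(we_q)$ does not depend on $\varphi$.
\item[(ii)] If $f$ is smooth, with derivatives of polynomial growth, then
\begin{align*}
\mathcal Lf(\theta_k)={}&A(q,u)(q-\Theta_k)\theta_kf'+\tfrac12B(q,u)(\Theta_kf''-\theta_kf')\\
&+O\bigl(we_q(|\theta_kf'|+|f''|)\bigr)+o(1),
\end{align*}
where the derivatives are evaluated at $\theta_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{l4}, the variables $u,u',g,Q,\theta_k,\theta_k'$ have bounded moments of every order. By \eqref{upper}, all the integrals below are bounded by polynomials in these variables. It therefore suffices to identify limits in probability.

Put $\sigma=\sqrt d\,\eta$. Expanding \eqref{theta}, we find that $d\,\Delta f$ equals
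\[
-\sqrt d\,\sigma\theta_k'f'+(\sigma g-\tfrac12\sigma^2)\theta_kf'+\tfrac12\sigma^2\theta_k'^2f'',
\]
up to $d^{-1/2}$ times a polynomial in $|s|,|g|,|\theta_k|,|\theta_k'|$. Let
\[
\Phi(g)=\kappa\int s\alpha_0\,ds,\qquad b(g)=\kappa\int s^2\alpha_0\,ds .
\]
For given $u$ and $g$, $W_0$ vanishes at no more than two values of $s$. Dominated convergence therefore shows that $\Phi_d\to\Phi$, $\Phi_d'\to\Phi'$ and $\int\sigma^2\alpha\gamma\,ds\to b$, locally uniformly in $(u,u',g)$. Using \eqref{flip} for the first term of the expansion, we obtain
\[
\mathcal Lf=\E'\Bigl[\{-\theta_k'^2\Phi'(g)+g\Phi(g)-\tfrac12b(g)\}\theta_kf'+\tfrac12\theta_k'^2b(g)f''\Bigr]+o(1).
\]

Condition on $X$ and on the absolute values of the coordinates of $X'$. The largest coefficient in the Rademacher sum $g$ is $\max_l|\theta_l\theta_l'|/\sqrt d$, which tends to zero in probability. By Lindeberg's theorem we may replace $g$ by $\sqrt Q\,\xi$, at a cost $o(1)$.

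By \eqref{gauss}, we may then replace $Q$ by $q$. The Cauchy--Schwarz inequality and \eqref{khin} give
\[
\E'[(1+\theta_k'^2)|Q-q|(1+Q)^j]\le Ce_q,
\]
so the error is of the stated form. For $g=\sqrt q\,\xi$, we have $\E\Phi'(g)=A(q,u)$ and $\E b(g)=B(q,u)$. Gaussian integration by parts gives $\E[g\Phi(g)]=qA(q,u)$. This proves (ii).

The same three steps prove (i), since $\Delta u\to2s$ locally uniformly and $|\Delta u|\le C|s|$.
\end{proof}

Call a family of functions $F(\tau,x)$ \emph{slow} if $F$, $\partial_\tau F$, $\mathcal LF$ and
\[
\Gamma_j(F)=d^{3/2}\,\E'\int|\Delta F|^j\alpha\gamma\,dz,\qquad j\ge2,
\]
are bounded in every $L^n$, uniformly in $d$ and $\tau$. By Lemma \ref{l4}, the coordinates $\theta_k$ are slow. So are smooth functions of them with derivatives of polynomial growth, and so are the $\Theta_k$. Averages and products of slow functions are slow. Write $e=e_{q_\tau}$.

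\begin{lemma}\label{l7}
Let $F$ be slow. Let $\Psi$ be determined by the path up to $\tau_1$, with $|\Psi|\le1$. Then
\[
\Bigl|\E\Bigl[\Psi\int_{\tau_1}^{\tau_2}F\{A(q_\tau,u)-\bar A(q_\tau)\}\,d\tau\Bigr]\Bigr|\le C\int_{\tau_1}^{\tau_2}\E[|F|we]\,d\tau+o(1),
\]
and the same holds for $B$. If $F\ge0$, then
\[
\int_{\tau_1}^{\tau_2}\E[Fw^2]\,d\tau\le C\int_{\tau_1}^{\tau_2}\E F\,d\tau+o(1).
\]
The errors $o(1)$ are uniform over the slow family and over $\tau_1$ and $\tau_2$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a function of $u$ of polynomial growth. By \eqref{upper}, $\Gamma_2(\varphi)=O(d)$ in every $L^n$. The product rule and the Cauchy--Schwarz inequality give
\[
(\partial_\tau+\mathcal L)(F\varphi/d)=F\sqrt d\,L\varphi+O(d^{-1/2})
\]
in $L^1$. Dynkin's formula therefore yields
\begin{equation}\label{dyn}
\E\Bigl[\Psi\int_{\tau_1}^{\tau_2}F\sqrt d\,L\varphi\,d\tau\Bigr]=O(d^{-1/2}).
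\end{equation}
The same argument applies to $\varphi=U^5$. With this choice, \eqref{drift} gives the last inequality of the lemma.

For the first, divide $[0,T]$ into finitely many intervals, on each of which $q_\tau$ is within $\varepsilon$ of a constant $q$. On such an interval use \eqref{dyn}, with the solution of $\mathcal A_q\varphi=A(q,\cdot)-\bar A(q)$ given by Lemma \ref{l3}. By Lemma \ref{l6}(i), \eqref{gauss} and the Lipschitz property of $\bar A$,
\[
\sqrt d\,L\varphi=A(q_\tau,u)-\bar A(q_\tau)+O(w(e+\varepsilon))+o(1).
\]
The implied constant does not depend on $\varepsilon$. Let $d\to\infty$ and then $\varepsilon\to0$. The proof for $B$ is identical.
\end{proof}

It remains to show that $e$ is small, that is, that all walkers see the same value of $Q$. Put $\Lambda_k=\Lambda_\tau(\lambda_k)$ and $\zeta_k=\theta_k^2-\Lambda_k$. For a nonrandom vector $\omega$, define
\[
S_\omega=\frac1d\sum_k\omega_k\zeta_k,\qquad H(\tau)=\sup_{|\omega|^2\le d}\E S_\omega^2 .
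\]

\begin{lemma}\label{l8}
Uniformly for $\sqrt d\le t\le\bar t$, we have $H(\tau)\to0$ and $\E e^2\to0$.
\end{lemma}

\begin{proof}
Let $G=\E[\zeta\zeta^\top]$, so that $H=\|G\|_{\rm op}/d$. Then
\[
H\le d^{-1}\max_kG_{kk}+\max_{k\ne l}|G_{kl}|.
\]
Lemmas \ref{l4} and \ref{l5} therefore give $H(0)\to0$. By \eqref{ass},
\[
Q-q_\tau=\frac1d\sum_k\Lambda_k(\zeta_k+\zeta_k')+\frac1d\sum_k\zeta_k\zeta_k'+o(1).
\]
The second sum has mean square $d^{-2}\tr G^2\le H\,d^{-1}\tr G\le CH$. Thus
\begin{equation}\label{eH}
\E e^2\le CH+o(1).
\end{equation}

Fix $\omega$ with $|\omega|^2\le d$. By \eqref{theta} and \eqref{D},
\[
d\,\Delta S_\omega=-2\eta\sum_k\omega_k\theta_k\theta_k'+O\Bigl((s^2+g^2)\frac1d\sum_k|\omega_k|(\theta_k^2+\theta_k'^2)\Bigr).
\]
Khintchine's inequality shows that $d^{-1/2}\sum_k\omega_k\theta_k\theta_k'$ has bounded moments. Hence $\E\Gamma_2(S_\omega)=O(1/d)$.

Apply Lemma \ref{l6}(ii) with $f(x)=x^2$ and $q=q_\tau$, and subtract \eqref{ode}. Since $\theta_k^2=\Lambda_k+\zeta_k$ and $\Theta_k=\Lambda_k+\E\zeta_k$, we obtain
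\begin{align*}
(\partial_\tau+\mathcal L)\zeta_k={}&2(A-\bar A)\Lambda_k(q-\Lambda_k)+\{2A(q-\Theta_k)-B\}\zeta_k\\
&+(B-2A\Lambda_k)\,\E\zeta_k+O(we(1+\theta_k^2))+o(1),
\end{align*}
where $A=A(q,u)$ and $B=B(q,u)$ are at most $Cw$.

We average this against $\omega$. Let $|\omega|_*$ denote the vector with entries $|\omega_k|$. Then
\[
d^{-1}\sum_k|\omega_k|(1+\theta_k^2)\le C+|S_{|\omega|_*}|,
\]
and $e$ is bounded. Using \eqref{eH}, it follows that
\[
(\partial_\tau+\mathcal L)S_\omega=(A-\bar A)\chi_\tau+O(wY)+o(1),
\]
where $\E Y^2\le CH+o(1)$ and $\chi_\tau=2d^{-1}\sum_k\omega_k\Lambda_k(q_\tau-\Lambda_k)$ is nonrandom and slow.

Now apply Dynkin's formula to $S_\omega^2$. Use the first part of Lemma \ref{l7} with $F=S_\omega\chi_\tau$, and then its second part with $F=S_\omega^2$. This gives
\[
\E S_\omega^2(\tau)\le o(1)+C\int_0^\tau\bigl(\E[S_\omega^2w^2]+H\bigr)\,d\tau'\le o(1)+C\int_0^\tau H\,d\tau',
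\]
uniformly in $\omega$. Gronwall's inequality and \eqref{eH} complete the proof.
\end{proof}

We can now identify both phases of the motion.

\begin{theorem}
Suppose that \eqref{ass} holds, and let $k=k(d)$ be such that $\lambda_k\to\lambda$.
\begin{enumerate}
\item[(i)] If $t_d\to\infty$ and $t_d=o(d^{3/2})$, then $X_k(t_d)$ converges weakly to $N(0,\lambda)$.
\item[(ii)] The processes $\{X_k(\sqrt d+\tau d^{3/2}):\tau\ge0\}$ converge weakly in $\mathbb D([0,\infty),\mathbb R)$ to the solution of
\begin{equation}\label{sde}
dV_\tau=\bigl\{\bar A(q_\tau)(q_\tau-\Lambda_\tau(\lambda))-\tfrac12\bar B(q_\tau)\bigr\}V_\tau\,d\tau+\{\bar B(q_\tau)\Lambda_\tau(\lambda)\}^{1/2}\,d\mathcal B_\tau ,
\end{equation}
where $\mathcal B$ is a standard Brownian motion and $V_0$ is an independent $N(0,\lambda)$ variable. The law of $V_\tau$ is $N(0,\Lambda_\tau(\lambda))$.
\end{enumerate}
\end{theorem}

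\begin{proof}
Equation \eqref{sde} is linear with nonrandom continuous coefficients. Its solution is therefore unique and Gaussian. By \eqref{ode}, $\Lambda_\tau(\lambda)$ solves the linear equation for its variance.

Pass to a subsequence along which $\bar t/d^{3/2}\to\tau_*$. Suppose that $\tau_*>0$, and consider $\theta_k$ on a compact subinterval of $[0,\tau_*)$. Let $f$ be smooth with compact support, or let $f(x)=x^2$. For $\Psi$ as in Lemma \ref{l7}, Lemmas \ref{l6}--\ref{l8} give
\begin{multline}\label{mp}
\E\Bigl[\Psi\Bigl\{f(\theta_k)\Big|_{\tau_1}^{\tau_2}-\int_{\tau_1}^{\tau_2}\bigl(\bar A(q_\tau)(q_\tau-\Theta_k)\theta_kf'\\
+\tfrac12\bar B(q_\tau)(\Theta_kf''-\theta_kf')\bigr)\,d\tau\Bigr\}\Bigr]\to0 .
\end{multline}
Taking $f(x)=x^2$ and $\Psi=1$ shows that $\Theta_k$ satisfies the integral form of \eqref{ode}, with an error tending to zero. Since $\Theta_k$ is bounded and $\Theta_k(0)\to\lambda$, Gronwall's inequality gives $\Theta_k(\tau)\to\Lambda_\tau(\lambda)$.

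By Lemma \ref{l4}, the drift of $\theta_k$ and the density of the predictable quadratic variation of its martingale part are bounded in $L^2$. Aldous' criterion therefore gives tightness. By \eqref{mp} and Lemma \ref{l5}, every limit solves the martingale problem for \eqref{sde} with initial law $N(0,\lambda)$. Hence $\theta_k$ converges weakly to $V$ on $[0,\tau_*)$.

We next remove the restriction imposed by $\bar t$. Suppose that $\bar t<Td^{3/2}$ for infinitely many $d$. For each such $d$, there is a coordinate $l$ with $\E\theta_l^4(\bar t)=K_0$. Pass to a subsequence along which $\lambda_l$ and $\bar t/d^{3/2}$ converge. Then $\theta_l(\bar t)$ converges to a centred normal variable of variance at most $K^4$. If $\tau_*=0$, this follows from Lemma \ref{l5}. If $\tau_*>0$, it follows from the convergence just proved and Lemma \ref{l4}(iii). The sixth moments are bounded, so the limit of $\E\theta_l^4(\bar t)$ is at most $3K^8<K_0$. This is a contradiction. Thus $\bar t=Td^{3/2}$ for large $d$, and $T$ is arbitrary.

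Finally, $X_k=\sqrt r\,\theta_k$. Lemma \ref{l4}(i) gives $\E(r-1)^2\le C(d^{-1}+t^{-2})$, so (i) follows from Lemma \ref{l5}. By \eqref{drift}, $\mathcal LU^2\le Cd$, and $\E U^2$ is bounded at $t=\sqrt d$. The maximal inequality then gives
\[
\mathrm P\Bigl(\sup_{\sqrt d\le t\le Td^{3/2}}\psi(r)>\varepsilon\Bigr)\le\frac{C}{\varepsilon^2d}.
\]
This proves (ii).
\end{proof}

\begin{corollary}
Suppose that $t_d\to\infty$ and $t_d/d^{3/2}\to\tau\in[0,\infty)$. Then
\[
\bigl\|\operatorname{cov}X(t_d)-\operatorname{diag}(\Lambda_\tau(\lambda_k))\bigr\|_{\rm op}\to0 .
\]
If $\nu\ne\delta_1$, the total variation distance between $\mu_{t_d}$ and $\pi$ tends to one.
\end{corollary}

\begin{proof}
The covariance is diagonal, by sign symmetry. The Theorem applies to every sequence of coordinates, after passing to a subsequence, and the moments are bounded by Lemma \ref{l4}. This proves the first assertion.

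For the second, consider $d^{-1}\sum_k(\Lambda_\tau(\lambda_k)-1)\theta_k^2$. Under $\pi$, it tends to zero in probability. Under $\mu_{t_d}$, it tends to $q_\tau-1$, by Lemma \ref{l8} if $\tau>0$ and by Lemmas \ref{l4} and \ref{l5} if $\tau=0$. When $\nu\ne\delta_1$, we have $q_\tau>1$.
\end{proof}

By \eqref{couple}, part (i) of the Theorem holds for an ensemble of size $N$ whenever $e^{2t_d}=o(N)$. It thus applies to the usual choice $N\asymp d$, for slowly growing $t_d$. For part (ii), the same coupling requires a very large ensemble. In stationarity this requirement can be greatly weakened.

\begin{proposition}
Let the $N$ walkers start independently with law $\pi$, and suppose that $N/d\to\infty$. Then any fixed coordinate of a fixed walker, observed at times $\tau d^{3/2}$, converges weakly in $\mathbb D([0,\infty),\mathbb R)$ to the stationary solution of
\[
dV_\tau=-\bar A(1)V_\tau\,d\tau+\{2\bar A(1)\}^{1/2}\,d\mathcal B_\tau ,
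\]
where $\bar A(1)$ is given by \eqref{A1}. For $a=2$, $\bar A(1)=16/(9\sqrt{3\pi})\approx0.579$.
\end{proposition}

\begin{proof}
At each time the walkers are independent with law $\pi$. The preceding estimates therefore apply with $\mu_t=\pi$, $q_\tau=1$ and $\Theta_k=1$.

On functions $F$ of the first walker, the generator is $L^NF=(N-1)^{-1}\sum_{j>1}L_{X^j}F$. Given the first walker, this is an average of independent terms with mean $LF$. Hence
\[
\|d^{3/2}(L^N-L)F\|_2\le(N-1)^{-1/2}\|d^{3/2}L_{X'}F\|_2 .
\]
By \eqref{upper}, the norm on the right is $O(\sqrt d)$ when $F=f(\theta_k)$. It is $O(1)$ for the functions $f(\theta_k)\varphi(u)/d$ used in Lemma \ref{l7}.

Since $d/N\to0$, replacing $L$ by $L^N$ changes each application of Dynkin's formula by $o(1)$. Thus \eqref{mp} and the tightness argument remain valid. They identify the limit of $\theta_k$ as \eqref{sde} with $q_\tau=\Lambda_\tau=1$.

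The walker is updated $O(d^{3/2})$ times on a compact interval of $\tau$, and has law $\pi$ after each update. A union bound shows that $r\to1$ uniformly in probability, and the result follows.
\end{proof}

In the original coordinates, the covariance in the Corollary is
\[
m(\beta_\tau)^{-1}\bigl(\widetilde\Sigma_0^{-1}+\beta_\tau\Sigma^{-1}\bigr)^{-1}.
\]
Up to a scalar factor and a change of time, this is the curve followed by the ensemble Kalman sampler \cite{GHLS}. The scalar factor, which keeps $d^{-1}\tr(\Sigma^{-1}\operatorname{cov}X)$ close to one, is what causes the collapse.

For example, take the autoregressive target $\Sigma_{ij}=\rho^{|i-j|}$ and any fixed isotropic initial covariance. Then $d^{-1}\tr\Sigma^{-1}\to(1+\rho^2)/(1-\rho^2)$. Every marginal variance therefore settles at $(1-\rho^2)/(1+\rho^2)$, rather than at its true value of one. For $\rho=0.9$ this is about $0.105$, and the variance remains there for all times $o(d^{3/2})$.

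The recovery phase for $N$ comparable to $d$, where the empirical covariance of the ensemble has fluctuations of order one, is not covered by these arguments. Nor are initial laws whose mean differs from that of the target.

\end{document}
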